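\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\Ave}{Ave}

\title{On the Yoneda algebra of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46M18, 46B07, 46B20}

\begin{document}

\begin{abstract}
We show that, in the category of Banach spaces, every extension of $\ell_2^N$ by a Hilbert space, of any given length, can be trivialized at a cost $O(\log N)$, and that this order is attained in every length. We also show that the algebra $\bigoplus_n\Ext^n(\ell_2,\ell_2)$ needs new generators in every degree. In particular, some element of $\Ext^2(\ell_2,\ell_2)$ cannot be obtained by splicing twisted Hilbert spaces.
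\end{abstract}

\maketitle

\section{Introduction}

Cabello S\'anchez, Castillo, Corr\^ea, Ferenczi and Garc\'ia proved in \cite{ext2} that $\Ext^2(\ell_2,\ell_2)\neq0$, by splicing two twisted Hilbert spaces. Their theorem opens the study of the graded algebra $\bigoplus_n\Ext^n(\ell_2,\ell_2)$. Its elements of degree $n$ are the classes of exact sequences of Banach spaces
\begin{equation}\label{eq:seq}
0\To\ell_2\To E_{n-1}\To\cdots\To E_0\To\ell_2\To0,
\end{equation}
and its product is splicing. We answer two basic questions about its structure:
\begin{itemize}
\item[(a)] How far from trivial can a sequence (\ref{eq:seq}) be?
\item[(b)] Can all such sequences be assembled from shorter ones?
\end{itemize}
In degree one the answer to (a) is classical. When the ends have dimension $N$, the type estimate of Enflo, Lindenstrauss and Pisier \cite{elp} and Maurey's extension theorem give a splitting of norm $O(\log N)$. Kalton and Peck \cite{kp} showed that this is sharp. The upper estimate works because the middle space is almost Hilbertian. For $n\ge2$ the middle spaces can be as bad as $\ell_1$ and $\ell_\infty$, and the obvious bound is the distance from $\ell_2^N$ to $\ell_1^N$, of order $\sqrt N$. The difficulty in (b) is that proving a sequence nontrivial is not enough: one has to exclude all its possible factorizations.

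\smallskip
Our answer to (a) is that the logarithm is the right order in every degree, and that its exponent does not grow with the degree. If $\kappa_n(X,Y)$ denotes the cost of trivializing the elements of $\Ext^n(X,Y)$ (Definition~\ref{def:kappa}), then
$$
c_n\log N\le\kappa_n(\ell_2^N,\ell_2^N)\le\kappa_n(\ell_2^N,\ell_2)\le C_n\log N\qquad(n\ge1,\ N\ge2).
$$
This is Theorem~\ref{th:size}. The answer to (b) is negative in every degree. By Theorem~\ref{th:main}, for each $n\geq2$ \emph{there is a continuum of classes in $\Ext^n(\ell_2,\ell_2)$ which are linearly independent modulo all sequences spliced through a Hilbert space}. Thus the Palais problem of order $n$, in the terminology of \cite{ext2}, has solutions that do not come from those of lower order. Both theorems contain the nonvanishing of $\Ext^n(\ell_2,\ell_2)$ (cf.\ \cite[Problem 1]{ccg}), but that is their elementary part.

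\smallskip
The paper is organized as follows. Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:split} proves the upper estimate, which holds for all spaces of type $2$. There we represent cycles as vector measures and fill them by repeated convolution. Section~\ref{sec:forms} attaches to each class in $\Ext^n(\ell_2,\ell_2)$ a bounded $n$-form on a large cube of $\R^n$. Every bounded function on the unit cells occurs, and spliced sequences give wedge products of closed Hilbert-valued forms. Section~\ref{sec:counter} shows that such products do not exhaust the bounded forms. Section~\ref{sec:appl} contains applications:
\begin{itemize}
\item the order of the Grothendieck constants of the iterated kernels of $\ell_2^N$;
\item a logarithmic bound for extending bilinear forms from the first kernel;
\item the fact that operators in the Macaev ideal annihilate every $\Ext^n(\ell_2,\ell_2)$.
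\end{itemize}

Several ideas come from earlier work. The comparison of volume and perimeter behind our lower estimate is, for $n=2$, the argument with two partitions of \cite{ext2}. The resolution in Section~\ref{sec:real} iterates a discrete $J$-method of interpolation, of the kind studied in \cite{ckmr}. Lemma~\ref{lem:scalar} is a version in higher degree of Kalton's theorem that $B$-convex spaces are $K$-spaces \cite{kalt}, and computing $\Ext$ with measures on powers of the space is in the spirit of the Breen--Deligne resolutions used in \cite{scholze}. Finally, the nested construction in Section~\ref{sec:counter} descends from the densities that are not Jacobians of Burago and Kleiner \cite{bk} and McMullen \cite{mcm}. A linearized form of their result is due to Tak\'a\v c \cite{takac}. We need a version for Hilbert-valued forms of arbitrary degree, and we prove it in full.

\section{Preliminaries}\label{sec:pre}

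Scalars are real, and $\Ext$ always refers to the category of Banach spaces.

\subsection{Homology}
Given $X$, put $K^0(X)=X$. Let $P_j(X)$ be the $\ell_1$-space over the unit sphere of $K^j(X)$, and let $K^{j+1}(X)$ be the kernel of the quotient map $P_j(X)\to K^j(X)$ given by $e_x\mapsto x$. We obtain the \emph{presentation}
\begin{equation}\label{eq:pres}
0\To K^n(X)\To P_{n-1}(X)\To\cdots\To P_0(X)\To X\To0 .
\end{equation}
The arrows of all exact sequences are denoted by $\partial$. An operator $T:X\to X'$ induces a chain map $T_*$ between the presentations, by iterating the rule $e_x\mapsto\|Tx\|e_{Tx/\|Tx\|}$. Its components have norm at most $\|T\|$, and $(ST)_*=S_*T_*$.

The space $\Ext^n(X,Y)$ is the space of operators $K^n(X)\to Y$ modulo those which extend to $P_{n-1}(X)$; see \cite{ccg}. An \emph{$n$-extension} of $X$ by $Y$ is an exact sequence
$$
0\To E_n=Y\To E_{n-1}\To\cdots\To E_0\To X\To0 .
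$$
Since $\ell_1$-spaces are projective, the identity of $X$ lifts to a chain map from (\ref{eq:pres}) to this sequence. The top component of that map represents the class of the extension.

\begin{defin}\label{def:kappa}
$\kappa_n(X,Y)$ is the infimum of the constants $\kappa$ such that every operator $u:K^n(X)\to Y$ has an extension to $P_{n-1}(X)$ of norm at most $\kappa\|u\|$.
\end{defin}

Up to an additive constant, $\kappa_1(X,Y)$ is the largest projection constant of $Y$ in a superspace $Z$ such that $Z/Y=X$ isometrically.

Let $p,q\geq 1$ and $p+q=n$. A class in $\Ext^n(\ell_2,\ell_2)$ is a \emph{splice} if, for some Hilbert space $G$, it is obtained by joining a $p$-extension of $\ell_2$ by $G$ with a $q$-extension of $G$ by $\ell_2$. We write $D^n$ for the linear span of all splices.

\subsection{Three classical facts}
If $Z$ has type $2$ with constant $T$ and $1\le p\le2$, then symmetrization gives, for independent centred $Z$-valued random variables,
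\begin{equation}\label{eq:type}
\E\Big\|\sum x_i\Big\|^p\le(2T)^p\sum\E\|x_i\|^p .
\end{equation}

Every quotient map $Z\to Z/Z_0$ of Banach spaces has a continuous right inverse $\varrho$ with $\|\varrho(y)\|\le2\|y\|$. This is the Bartle--Graves theorem, in the form given in \cite{michael}.

Finally, we use Ornstein's theorem \cite{orn}. Let $Q_0,\dots,Q_r$ be homogeneous differential operators on $\R^n$ of the same order, with constant coefficients, such that $Q_0$ is not a linear combination of the others. Then there is no $C$ such that $\|Q_0v\|_1\le C\sum_{i\ge1}\|Q_iv\|_1$ for all $v\in C_c^\infty(\R^n)$.

\section{Splitting estimates}\label{sec:split}

In this section $X$ has dimension $N\ge2$, and both $X$ and the Banach space $Y$ have type $2$ with constant at most $T$. The letter $C$ denotes constants that depend only on $T$ and on the degrees and exponents involved, never on $N$.

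\subsection{Chains as measures}
Let $X_k$ be the quotient of $X^{k+1}$ by the diagonal. We think of $x=(x_0,\dots,x_k)\in X_k$ as a simplex up to translation, and give it the norm $|x|=\max_{i,j}\|x_i-x_j\|$. The type $2$ constant of $X_k$ is at most $C$. The maps $\partial_i$ and $s_i$, which respectively omit and repeat the $i$-th vertex, are linear contractions.

A \emph{$k$-chain} is a $Y$-valued Borel measure $z$ on $X_k$ having a Bochner density with respect to its variation $|z|$. Maps act on chains by push-forward, and $\partial=\sum_i(-1)^i\partial_i$. For $1<p\le2$ put
$$
\|z\|_p=\int(1+|x|^p)\,d|z|,\qquad [z]=\int|x|\,d|z|\le\|z\|_p .
$$
Let $k\geq1$ and $\|z\|_p<\infty$. We call $z$ a \emph{cycle} if $\partial z=0$ and, in case $k=1$, also $\int(x_1-x_0)\otimes dz=0$ in $X\otimes Y$. Boundaries are cycles. A cycle is \emph{reduced} if $\partial_iz=0$ for every $i$. A reduced cycle satisfies
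\begin{equation}\label{eq:affine}
\int f\,dz=0\qquad\text{for every affine }f:X_k\To\R .
\end{equation}
Indeed, constants factor through a face map, and for $k\ge2$ so does every function of $x_i-x_{i-1}$. For $k=1$ the linear case is part of the definition.

\begin{lemma}\label{lem:reduce}
Every cycle can be written as $z=z'+\partial v$, where $z'$ is a reduced cycle and $\|z'\|_p+\|v\|_p\le C\|z\|_p$.
\end{lemma}

\begin{proof}
This is the usual normalization of a simplicial module. Suppose that $j<k$ and $\partial_iz=0$ for all $i<j$. The simplicial identities and $\partial z=0$ give $\partial(s_jz)=(-1)^js_j\partial_jz$. They also show that the cycle $z-s_j\partial_jz$ is annihilated by $\partial_0,\dots,\partial_j$. After $k$ such steps only the face $\partial_k$ remains, and it vanishes because we have a cycle.
\end{proof}

Unlike arbitrary cycles, reduced cycles can be convolved.

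\begin{lemma}\label{lem:conv}
Let $z$ be a reduced $k$-cycle with $\|z\|_p<\infty$, and let $\nu$ be a probability on $X_k$ with finite $p$-th moment. Then $z*\nu$ is a reduced cycle and $z*\nu-z=\partial v$, where
$$
\int w(|x|)\,d|v|\le(k+1)\iint w(|x|+|g|)\,d|z|(x)\,d\nu(g)
$$
for every nondecreasing $w\ge0$.
\end{lemma}

\begin{proof}
The first assertion follows from $\partial_i(z*\nu)=\partial_iz*\partial_i\nu$ and (\ref{eq:affine}). Represent each $g\in X_k$ with $g_0=0$, and consider the prism
$$
\Pi(x,g)=\sum_{j=0}^k(-1)^j\delta_{(x_0,\dots,x_j,\,x_j+g_j,\dots,x_k+g_k)} .
$$
Its simplices have norm at most $|x|+|g|$. Its boundary is $\delta_{x+g}-\delta_x$ plus a signed sum of prisms over the faces of $x$. For fixed $g$, the $i$-th of these depends only on $\partial_ix$, so its integral against $z$ is zero. Take $v=\iint\Pi(x,g)\,dz(x)\,d\nu(g)$.
\end{proof}

\subsection{Filling cycles}
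Scalar cycles can be filled at a bounded cost, if we accept a small loss in the exponent.

\begin{lemma}\label{lem:scalar}
Let $1<r<p\le2$. Every scalar cycle $z$ is the boundary of a chain $v$ with $\|v\|_r\le C\|z\|_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that $z$ is reduced and $\|z\|_p\le1$. By (\ref{eq:affine}), its positive and negative parts have the same mass and the same first moment. Adding to both the same multiple of $\delta_0$, we write $z=\mu_+-\mu_-$, where $\mu_\pm$ are probabilities with a common mean $b$ and $|b|\le1$. Lemma~\ref{lem:conv} with $\nu=\delta_{-b}$ allows us to assume that $\mu_\pm$ are centred, with $p$-th moments at most $C$. For $m=1,2,4,\dots$ put
$$
z_m=\frac{\mu_+^{*m}-\mu_-^{*m}}m,\qquad\nu_m=\frac{\mu_+^{*m}+\mu_-^{*m}}2 .
$$
Then $z_1=z$ and $z_{2m}=z_m*\nu_m$. By (\ref{eq:type}), the $r$-th moments of $\mu_\pm^{*m}$ are at most $Cm^{r/p}$. Hence $\|z_m\|_r\le Cm^{r/p-1}$, and Lemma~\ref{lem:conv} gives $z_{2m}-z_m=\partial v_m$ with $\|v_m\|_r\le Cm^{r/p-1}$. Take $v=-\sum_m v_m$.
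\end{proof}

For vector coefficients the successive costs no longer decay. The point of the next lemma is that they stay bounded, and that one can stop after logarithmically many steps.

\begin{lemma}\label{lem:vector}
Let $1<p\le2$ and $0<\eta<1$. Every $Y$-valued cycle $z$ with $\|z\|_p\le1$ can be written as $z=\partial v+z'$, with $[v]\le C\log(N/\eta)$ and $[z']\le\eta$.
\end{lemma}

\begin{proof}
Again we may assume that $z$ is a reduced $k$-cycle with $\|z\|_p\le1$. Complete $(1+|x|)^{-1}|z|$ to a probability $\mu$ by adding a mass at the origin. Then $z=y\mu$, where $\|y(x)\|\le1+|x|$. It follows that both $|x|$ and $\|y(x)\|$ have norm at most $2$ in $L_2(\mu)$. Translating $z$ and $\mu$ by means of Lemma~\ref{lem:conv}, we may assume that $\mu$ is centred, at the price of replacing the preceding bounds by $C$. Note that $\int y\,d\mu=0$, by (\ref{eq:affine}).

Let $x^1,x^2,\dots$ be independent with law $\mu$, and put
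$$
S_m=\sum_{i\le m}x^i,\qquad\bar y_m=\frac1m\sum_{i\le m}y(x^i),\qquad z_m=z*\mu^{*(m-1)} .
$$
By symmetry, for every Borel set $A$,
$$
z_m(A)=\E\big[y(x^1)1_A(S_m)\big]=\E\big[\bar y_m1_A(S_m)\big].
$$
Applying (\ref{eq:type}) in $X_k$ and in $Y$ we get $\E|S_m|^2\le Cm$ and $\E\|\bar y_m\|^2\le C/m$. Therefore
$$
|z_m|(X_k)\le C/\sqrt m,\qquad[z_m]\le C .
$$
Now Lemma~\ref{lem:conv}, with $w(t)=t$, yields the following: if $\nu$ is a probability with $\int|g|^2d\nu\le Cm$, then $z_m*\nu-z_m$ is the boundary of a chain $v$ with $[v]\le C$. This applies to $\nu=\mu^{*m}$, for which $z_m*\nu=z_{2m}$.

It also applies to a suitable Gaussian measure. Let $D=kN$, and choose a Euclidean norm on $X_k$ with $|x|\le|x|_2\le\sqrt D|x|$. Let $\gamma$ be the centred Gaussian measure of covariance $(m/D)I$, and $\rho$ its density. Then $\int|g|^2d\gamma\le m$. Thus, if $m$ is a power of $2$,
\begin{equation}\label{eq:logm}
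z=\partial v+z_m*\gamma,\qquad[v]\le C(1+\log m).
\end{equation}

It remains to see that $z_m*\gamma$ is small. For $x\in X_k$ put $u=\sqrt{D/m}\,|x|_2$, so that $|x|\le u\sqrt m$ and $u\le D|x|/\sqrt m$. The first and second derivatives of $\rho$ in the direction $x$ are $u\rho$ and $u^2\rho$ times functions of norm at most $2$ in $L_2(\gamma)$. Consequently
$$
\int\big(|t|+\sqrt m\big)\,\big|\rho(t-x)-\rho(t)+\rho'(t)x\big|\,dt\le C\sqrt m\,\min(u,u^2)\le C\sqrt m\,u^p .
$$
Here we used Taylor's formula and Cauchy--Schwarz when $u\le1$, and estimated the three terms separately when $u>1$. By (\ref{eq:affine}), the density of $z*\gamma$ is $\int\big(\rho(t-x)-\rho(t)+\rho'(t)x\big)dz(x)$. Since $z_m*\gamma=(z*\gamma)*\mu^{*(m-1)}$, we obtain
$$
[z_m*\gamma]\le C\int\big(|t|+\sqrt m\big)\,d|z*\gamma|(t)\le CD^pm^{(1-p)/2}.
$$
This is at most $\eta$ for some power $m$ of $2$ with $\log m\le C\log(N/\eta)$. The lemma follows from (\ref{eq:logm}).
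\end{proof}

\begin{theorem}\label{th:upper}
If $X$ has dimension $N\ge2$, and $X$ and $Y$ have type $2$ with constant $T$, then $\kappa_n(X,Y^*)\le C\log N$, where $C$ depends only on $n$ and $T$.
\end{theorem}

\begin{proof}
Write $P_j=P_j(X)$ and $K^j=K^j(X)$. We first compare $P_j$ with the scalar $(j+1)$-chains.

Fix $2=p_0>p_1>\dots>p_{n-1}>1$. Define $f_0(e_x)=\delta_{(0,x)}$. Suppose that $f_{j-1}$ has been defined on $P_{j-1}$. For each basis vector $e$ of $P_j$ the chain $f_{j-1}\partial e$ is a cycle, and we let $f_je$ be the filling given by Lemma~\ref{lem:scalar}. We obtain linear maps $f_0,\dots,f_{n-1}$ with
$$
\partial f_j=f_{j-1}\partial\quad(j\geq1),\qquad\|f_jw\|_{p_j}\le C\|w\| .
$$

In the other direction, let $\varrho_j:K^j\to P_j$ be Bartle--Graves selections. Define continuous maps $\Phi_j:X_{j+1}\to P_j$ by
$$
\Phi_0(x)=\varrho_0(x_1-x_0),\qquad\Phi_j(x)=\varrho_j\Big(\sum_i(-1)^i\Phi_{j-1}(\partial_ix)\Big).
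$$
The sum lies in $K^j$ by induction, and $\|\Phi_j(x)\|\le C|x|$. Thus the maps $F_jz=\int\Phi_j\,dz$ satisfy $\partial F_j=F_{j-1}\partial$ and $\|F_jz\|\le C[z]$.

The chain map $(F_jf_j)$ lifts the identity of $X$. By projectivity there are operators $h_j:P_j\to P_{j+1}$ of norm at most $C$ such that
$$
I-F_jf_j=\partial h_j+h_{j-1}\partial\qquad(0\le j\le n-1,\ h_{-1}=0).
$$
The projective tensor product $P_j\hat\otimes Y$ is an $\ell_1$-sum of copies of $Y$. Hence all these maps extend, with the same bounds, to $P_j\hat\otimes Y$ and to $Y$-valued chains.

Let $w\in P_{n-1}\hat\otimes Y$ have norm one and satisfy $\partial w=0$. Then $f_{n-1}w$ is a cycle. Decompose it as $\partial v+z'$ by Lemma~\ref{lem:vector}. We get
$$
w=\partial(F_nv+h_{n-1}w)+F_{n-1}z' .
$$
The last summand lies in the kernel of $\partial$, and has norm at most $1/2$ if $\eta$ is a small enough constant. Iterating, we find $\zeta\in P_n\hat\otimes Y$ such that $w=\partial\zeta$ and $\|\zeta\|\le C\log N$.

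Now let $u:K^n\to Y^*$ be an operator. Since $X$ is isomorphic to $\ell_1^N$, it has some bounded extension $U$ to $P_{n-1}$. If $w\in K^n\otimes Y$ has norm one in $P_{n-1}\hat\otimes Y$ and $\zeta$ is as above, then
$$
|\langle u,w\rangle|=|\langle U,\partial\zeta\rangle|=|\langle u\partial,\zeta\rangle|\le C\log N\,\|u\| .
$$
The Hahn--Banach theorem provides a functional on $P_{n-1}\hat\otimes Y$, that is, an operator $P_{n-1}\to Y^*$, which extends $u$ and has norm at most $C\log N\,\|u\|$.
\end{proof}

\section{From extensions to differential forms}\label{sec:forms}

Fix $n\ge1$ and let $H=\ell_2(\N^n)$. The constructions of this section depend on an integer $L\ge1$, but the constants will not.

\subsection{Ladders}
Let $\Lambda=\{1,\dots,4^L\}^n$. For $a\in\{0,\dots,L\}^n$, let $\mathscr P_a$ be the partition of $\Lambda$ into products of $4$-adic intervals of lengths $4^{a_1},\dots,4^{a_n}$. Let $\varepsilon=(\varepsilon_\lambda)_{\lambda\in\Lambda}$ be independent random signs.

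Given a Banach space $Z$, let $T_a(Z)$ be the space of $Z$-valued functions of $\varepsilon$ of the form $F=\sum_{B\in\mathscr P_a}F_B$, where $F_B$ is an odd function of $\varepsilon|_B$. The summands are determined by $F$: changing the signs in $B$ changes $F$ by $-2F_B$. Put
$$
\|F\|_a=\Big(\sum_{B\in\mathscr P_a}\E\|F_B\|^2\Big)^{1/2}.
$$
The following properties are immediate.
\begin{itemize}
\item[(T1)] If $a\le b$, then $T_a(Z)\subset T_b(Z)$ and $\|F\|_b\le2^{\sum(b_i-a_i)}\|F\|_a$.
\item[(T2)] $|\E\langle F,F'\rangle|\le\|F\|_a\|F'\|_a$ for $F\in T_a(Z)$ and $F'\in T_a(Z^*)$.
\item[(T3)] If $Z$ is a Hilbert space, then $\|F\|_a^2=\E\|F\|^2$.
\item[(T4)] If $Z\to Z'$ has closed range, then every $F\in T_a(Z')$ with values in that range has a preimage in $T_a(Z)$ of norm at most $C\|F\|_a$, where $C$ depends only on the operator.
\end{itemize}
For (T4), lift the values of each $F_B$ by an odd selection.

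Consider $[0,L]^n$ as a cubical complex with unit cells, and let $a(\sigma)$ be the largest vertex of the cell $\sigma$. A \emph{$k$-cochain in $Z$} assigns to each $k$-cell $\sigma$ an element $c(\sigma)\in T_{a(\sigma)}(Z)$. Its norm is $\max_\sigma\|c(\sigma)\|_{a(\sigma)}$. By (T1), the coboundary $dc(\sigma)=c(\partial\sigma)$ has norm bounded in terms of $n$. Operators act on the values of cochains and commute with $d$. The random vector
$$
\xi=|\Lambda|^{-1/2}\sum_{\lambda\in\Lambda}\varepsilon_\lambda e_\lambda
$$
has norm one in every $T_a(H)$. We regard it as a constant $0$-cochain, so that $d\xi=0$.

\begin{defin}
Let $0\to E_q\to\dots\to E_0\to X\to0$ be exact, where $\ell_2(\Lambda)\subset X\subset H$. A \emph{ladder} in this sequence consists of $k$-cochains $c_k$ in $E_k$, for $0\le k\le q$, such that $\partial c_0=\xi$ and $\partial c_k=dc_{k-1}$.
\end{defin}

Note that $dc_q=0$, because $\partial$ is injective on $E_q$.

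\begin{lemma}\label{lem:ladder}
There is a ladder whose terms have norm at most $C$. If the terms of two ladders have norm at most $M$, then $c_q-c_q'=d\gamma$ for a cochain $\gamma$ in $E_q$ with $\|\gamma\|\le CM$. Here $C$ depends only on $n$, $q$, and the norms and openness constants of the arrows.
\end{lemma}

\begin{proof}
Since $\partial dc_{k-1}=d\partial c_{k-1}=0$, property (T4) produces $c_k$ from $c_{k-1}$.

For the second assertion we find, for each $k<q$, a $k$-cochain $\gamma_k$ in $E_k$ with $\partial\gamma_k=0$, $d\gamma_k=d(c_k-c'_k)$ and $\|\gamma_k\|\leq CM$. Start with $\gamma_0=c_0-c_0'$. Given $\gamma_{k-1}$, lift it to $\tilde\gamma$ in $E_k$ by (T4), and put $\gamma_k=c_k-c_k'-d\tilde\gamma$. Finally, let $\gamma$ be the lifting of $\gamma_{q-1}$ to $E_q$.
\end{proof}

For each $L$ fix a ladder $(\pi_k)$ in the presentation (\ref{eq:pres}) of $H$, with bounds independent of $L$. For an operator $u:K^n(H)\to H$ define
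$$
\theta_L(u)=\E\langle u\pi_n,\xi\rangle .
$$
This is a real function on the unit $n$-cubes of $[0,L]^n$, and it depends linearly on $u$. For two families of such functions we write $\theta_L\approx\theta'_L$ if $\theta_L-\theta_L'=d\gamma_L$, where the scalar cochains $\gamma_L$ are bounded uniformly in $L$.

If $u$ has an extension $U$, then $\theta_L(u)=d\,\E\langle U\pi_{n-1},\xi\rangle\approx0$. So $\theta_L(\omega)$ is well defined up to $\approx$ for $\omega\in\Ext^n(H,H)$. Chain maps send ladders to ladders. Hence Lemma~\ref{lem:ladder} shows that
\begin{equation}\label{eq:anyladder}
\theta_L(\omega)\approx\E\langle c_n,\xi\rangle
\end{equation}
for any uniformly bounded ladders in any $n$-extension representing $\omega$.

\subsection{Every bounded function occurs}\label{sec:real}
Given a Banach space $Z$, let $J(Z)$ be the space of families $z=(z_{i,s})_{i\in\N,s\in\Z}$ in $Z$ such that
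$$
\|z\|=\max\Big\{\sum_{i,s}2^{-s}\|z_{i,s}\|,\ \sup_i\sum_s2^s\|z_{i,s}\|\Big\}<\infty .
$$
The functor $J$ preserves exact sequences, since one can lift coordinatewise. Put $(\nabla z)_{i,s}=z_{i,s-1}-z_{i,s}$ and $(\Sigma z)_i=\sum_sz_{i,s}$.

\begin{lemma}\label{lem:J}
The sequence $0\To J(Z)\stackrel\nabla\To J(Z)\stackrel\Sigma\To\ell_2(Z)\To0$ is exact.
\end{lemma}

\begin{proof}
Clearly $\nabla$ is bounded and injective, and $\Sigma\nabla=0$. Cauchy--Schwarz in the index $s$ gives $\|\Sigma\|\le1$. If $x\in\ell_2(Z)$ has norm one, place each nonzero $x_i$ at the position $s$ for which $1\le2^s\|x_i\|<2$. This gives a preimage of norm at most $2$.

If $\Sigma z=0$, put $w_{i,s}=-\sum_{t\le s}z_{i,t}=\sum_{t>s}z_{i,t}$. Then $\nabla w=z$. Using the first expression for the weight $2^{-s}$ and the second for the weight $2^s$, we get $\|w\|\le2\|z\|$.
\end{proof}

Let $\mathscr J=J(J(\cdots J(\R)))$, with $n$ factors. It is a Banach lattice of arrays indexed by $(\lambda,s)\in\N^n\times\Z^n$. Let $\mathscr K_k$ be the direct sum of copies of $\mathscr J$ indexed by the $k$-element subsets $R$ of $\{1,\dots,n\}$. We denote the unit vector with indices $(R,\lambda,s)$ by $e_\lambda\otimes\sigma$, where $\sigma$ is the $k$-cell of $\Z^n$ with smallest vertex $s$ and directions $R$. The cubical boundary, followed at the end by summation over the vertices, defines a complex
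\begin{equation}\label{eq:koszul}
0\To\mathscr K_n\To\cdots\To\mathscr K_0\To H\To0 .
\end{equation}
This complex is exact, by induction on $n$. Indeed, let $\mathscr K'$ be the complex for $n-1$. Then $J(\mathscr K')$ resolves $J(\ell_2(\N^{n-1}))$, and $\mathscr K$ is the mapping cone of $\nabla:J(\mathscr K')\to J(\mathscr K')$. By Lemma~\ref{lem:J}, this cone resolves $\ell_2(\N^n)$.

Let $\varphi$ be a bounded function on the $n$-cells of $\Z^n$. Since $\mathscr J$ is a lattice and summation is bounded, the operator
$$
M_\varphi:\mathscr K_n\To H,\qquad(M_\varphi z)_\lambda=\sum_\sigma\varphi(\sigma)z_{\lambda,\sigma},
$$
has norm at most $\|\varphi\|_\infty$. Let $\omega_\varphi\in\Ext^n(H,H)$ be the push-out of (\ref{eq:koszul}) along $M_\varphi$. It depends linearly on $\varphi$.

\begin{lemma}\label{lem:real}
The cochains $c_k(\sigma)=\xi\otimes\sigma$ form a ladder in {\rm(\ref{eq:koszul})}, with norms at most $2^n$, and $\E\langle M_\varphi c_n,\xi\rangle=\varphi$. In particular $\theta_L(\omega_\varphi)\approx\varphi$.
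\end{lemma}

\begin{proof}
Only the norm estimate needs checking. A family of $4^s$ vectors of norm $m$, with different indices $i$ and all placed at position $s$, has norm $2^sm$ in $J(Z)$. This is also its norm in $\ell_2(Z)$. By iteration, if $x$ has constant modulus on a box $B\in\mathscr P_a$ and vanishes elsewhere, then $\|x\otimes a\|=\|x\|_2$. The shift in each coordinate of $s$ has norm at most $2$, so $\|x\otimes\sigma\|\le2^n\|x\|_2$ whenever $a(\sigma)=a$. Apply this to the vectors $x=1_B\xi$.
\end{proof}

We can now answer question (a).

\begin{theorem}\label{th:size}
For every $n\ge1$ there are constants $c_n,C_n>0$ such that, for all $N\ge2$,
$$
c_n\log N\le\kappa_n(\ell_2^N,\ell_2^N)\le\kappa_n(\ell_2^N,\ell_2)\le C_n\log N .
$$
\end{theorem}

\begin{proof}
The last inequality is Theorem~\ref{th:upper}, and the middle one is clear. Put $\kappa=\kappa_n(\ell_2^N,\ell_2^N)$. Since $\kappa\ge1$, we may assume that $N\geq4^n$. Let $L$ be the largest integer with $4^{nL}\le N$. Realize $\ell_2^N$ as a subspace $X$ of $H$ containing $\ell_2(\Lambda)$, and let $P$ be the orthogonal projection onto $X$.

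The inclusion of $X$ lifts to a chain map $g$ from the presentation of $X$ to (\ref{eq:koszul}), with norms depending only on $n$. Take $\varphi\equiv1$ and $u=PM_\varphi g_n$. This operator has an extension $U$ with $\|U\|\le C\kappa$. Let $(c_k)$ be a ladder in the presentation of $X$, with norms at most $C$. Then
$$
\E\langle uc_n,\xi\rangle=d\,\E\langle Uc_{n-1},\xi\rangle .
$$
On the other hand, $(g_kc_k)$ is a ladder in (\ref{eq:koszul}). By Lemmas~\ref{lem:ladder} and~\ref{lem:real}, $\E\langle uc_n,\xi\rangle=1+d\gamma$ with $|\gamma|\le C$. So the constant $1$ is the coboundary of a cochain bounded by $C(1+\kappa)$. Adding over all the $n$-cells of $[0,L]^n$, the interior faces cancel and we obtain $L^n\le C(1+\kappa)\,2nL^{n-1}$. Hence $\kappa\ge c_n\log N$.
\end{proof}

\subsection{The form of a splice}
We turn cochains into differential forms in Whitney's manner. On $[0,L]$, let $w_{\{j\}}$ be the piecewise affine hat function at $j$, and let $w_{[j,j+1]}=1_{[j,j+1]}dt$. For a cell $\sigma$ of $[0,L]^n$, let $w_\sigma$ be the wedge product of the forms attached to its factors. We identify a cochain $c$ with the form $\sum_\sigma c(\sigma)w_\sigma$.

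The coboundary then becomes the exterior derivative in the sense of distributions. A function $\varphi$ on the $n$-cells becomes $\varphi\,dt$, where $dt=dt_1\wedge\dots\wedge dt_n$. These forms are built from Lipschitz functions and their differentials, so their products obey the Leibniz rule.

For forms with values in two spaces in duality, $\langle\alpha\wedge\beta\rangle$ denotes the scalar form obtained by wedging the differentials and pairing the coefficients. For cochains in $Z$ and $Z^*$ the pairing is $\E\langle\cdot,\cdot\rangle$. On each unit cube only its own faces contribute, so (T1) and (T2) give $|\langle c\wedge c'\rangle|\le C\|c\|\|c'\|$ pointwise.

\begin{lemma}\label{lem:splice}
If $\omega\in\Ext^n(H,H)$ is a splice, there is a constant $M$ such that, for every $L$,
$$
\theta_L(\omega)\,dt=\langle\alpha\wedge\beta\rangle+d\gamma\qquad\text{on }(0,L)^n .
$$
Here $\alpha$ and $\beta$ are closed forms of positive degrees with values in a Euclidean space, $\gamma$ is a scalar $(n-1)$-form, and $|\alpha|,|\beta|,|\gamma|\le M$.
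\end{lemma}

\begin{proof}
Let $\omega$ be obtained from a $p$-extension of $H$ by a Hilbert space $G$ and from the $q$-extension
$$
0\To F_q=H\To F_{q-1}\To\cdots\To F_0\To F_{-1}=G\To0 .
$$
All the cochains below are chosen with bounds independent of $L$. A ladder in the first extension ends with a closed $p$-cochain $\alpha$ in $G$. By (T4) it continues to a ladder in the spliced sequence: there are $(p+j)$-cochains $b_j$ in $F_j$, for $0\le j\le q$, with $\partial b_0=\alpha$ and $\partial b_j=db_{j-1}$. By (\ref{eq:anyladder}), $\theta_L(\omega)\approx\E\langle b_q,\xi\rangle$.

The dual of the second sequence is a $q$-extension of $H^*=H$ by $G^*$. Take a ladder in it. It consists of $i$-cochains $b_i'$ in $F_{q-1-i}^*$, for $0\le i\le q$, with $\partial^*b_0'=\xi$ and $\partial^*b_i'=db'_{i-1}$. Its last term $\beta=b_q'$ is a closed $q$-cochain in $G^*$. Put
$$
m_j=\langle\partial b_j\wedge b'_{q-j}\rangle=\langle b_j\wedge\partial^*b'_{q-j}\rangle\qquad(0\le j\le q).
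$$
Then $m_0=\langle\alpha\wedge\beta\rangle$ and $m_q=\E\langle b_q,\xi\rangle\,dt$. For $0\leq j<q$ the Leibniz rule gives
$$
d\langle b_j\wedge b'_{q-1-j}\rangle=m_{j+1}\pm m_j .
$$
Hence $m_q=\pm m_0+d\gamma$ with $\gamma$ uniformly bounded, and the sign can be absorbed in $\beta$. Finally, (T3) shows that $\alpha$ and $\beta$ are uniformly bounded as forms with values in the Hilbert space $L_2(G)$. Their values span a finite dimensional subspace of it.
\end{proof}

\section{The counterexample}\label{sec:counter}

From now on $n\ge2$, and $C$ depends only on $n$. An \emph{admissible pair} on a closed box is a pair $(\alpha,\beta)$ of closed measurable forms defined near the box, with values in a Euclidean space, whose degrees are positive and add up to $n$, and such that $|\alpha|,|\beta|\le1$. We look for a test function that almost annihilates all the products $\langle\alpha\wedge\beta\rangle$.

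A form is \emph{horizontal} if it does not involve $dt_n$. We write $\alpha^h$ for the horizontal part of $\alpha$, and $\alpha_R$ for the mean of $\alpha^h$ over a box $R$. The first step deals with pairs whose horizontal parts are almost constant in mean.

\begin{lemma}\label{lem:cube}
For every $\eta>0$ there are $k\in\N$ and $h_0\in C_c^\infty((0,1)^n)$ with $\|h_0\|_1=1$ having the following property. Let $(\alpha,\beta)$ be a smooth admissible pair on $[0,1]^n$, and let $a,b$ be constant horizontal forms of the same degrees as $\alpha,\beta$, with $|a|,|b|\le1$. Then
$$
\Big|\int h_0\langle\alpha\wedge\beta\rangle\Big|\le C\eta+C\|h_0\|_\infty\Ave_R\big(|\alpha_R-a|+|\beta_R-b|\big),
$$
where $R$ runs over the $k^n$ cubes of the grid of mesh $1/k$.
\end{lemma}

\begin{proof}
Write $D_j=\partial/\partial t_j$. The Laplacian is not a linear combination of the operators $D_iD_j-\delta_{ij}\Delta/n$. By Ornstein's theorem and a change of scale, there is $v\in C_c^\infty((0,1)^n)$ such that $h_0=\Delta v/n$ satisfies
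$$
\|h_0\|_1=1,\qquad\sum_j\|h_0\,dt_j-d(D_jv)\|_1\le\eta .
$$
If $\Gamma$ is a closed scalar $(n-1)$-form, then $\int d(D_jv)\wedge\Gamma=0$, and so $|\int h_0\,dt_j\wedge\Gamma|\le C\eta\|\Gamma\|_\infty$. Since $b$ is constant and has positive degree, we can write $\langle\alpha\wedge b\rangle=\sum_jdt_j\wedge\Gamma_j$, with $\Gamma_j$ closed and $|\Gamma_j|\le C$. The same applies to $\langle a\wedge\beta\rangle$. Therefore
\begin{equation}\label{eq:linear}
\Big|\int h_0\langle\alpha\wedge b\rangle\Big|+\Big|\int h_0\langle a\wedge\beta\rangle\Big|\le C\eta .
\end{equation}
This only requires the forms to be closed and bounded by $1$ near the support of $v$.

Let $\rho$ be a smooth probability density supported in the ball of radius $\delta$ about $0$, where $\delta$ is smaller than the distance from the support of $v$ to the boundary of the cube. Put $\alpha'=\alpha*\rho$ and $\beta'=\beta*\rho$. Since $\alpha$ is closed, Cartan's formula gives
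$$
\alpha(t)-\alpha(t-y)=d\int_0^1\iota_y\alpha(t-sy)\,ds .
$$
Thus, near the support of $v$, both $\alpha-\alpha'$ and $\beta-\beta'$ are differentials of forms bounded by $C\delta$. Then so is $\langle\alpha\wedge\beta\rangle-\langle\alpha'\wedge\beta'\rangle$. If we fix $\delta$ with $\delta\|\nabla h_0\|_1\le\eta$, replacing $(\alpha,\beta)$ by $(\alpha',\beta')$ changes our integral by at most $C\eta$.

There are no nonzero horizontal $n$-forms, so $\langle a\wedge b\rangle=0$ and
$$
\langle\alpha'\wedge\beta'\rangle=\langle\alpha'\wedge b\rangle+\langle a\wedge\beta'\rangle+\langle(\alpha'-a)\wedge(\beta'-b)\rangle .
$$
The first two terms are controlled by (\ref{eq:linear}). In the third, every nonzero product of components has one horizontal factor, so that term is bounded by $C(|\alpha'^h-a|+|\beta'^h-b|)$.

Let $\bar\alpha$ be equal to $\alpha_R$ on each cube $R$ of the grid. Poincar\'e's inequality, applied to the translates of $\rho$, gives $|\alpha'^h-\bar\alpha*\rho|\le C\|\nabla\rho\|_1/k$ on the support of $h_0$. Hence
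$$
\int|h_0|\,|\alpha'^h-a|\le\|h_0\|_\infty\Ave_R|\alpha_R-a|+C\|\nabla\rho\|_1/k ,
$$
and similarly for $\beta$. It suffices to take $k\ge\|\nabla\rho\|_1/\eta$.
\end{proof}

The second step places copies of $h_0$ on nested thin boxes. Along these boxes the horizontal means almost form a martingale. Since this martingale is bounded in a Hilbert space, most of its increments are small.

\begin{proposition}\label{prop:test}
For every $\epsilon>0$ there is $h\in C_c^\infty((0,1)^n)$ with $\|h\|_1=1$ such that $|\int h\langle\alpha\wedge\beta\rangle|\le\epsilon$ for every admissible pair on $[0,1]^n$.
\end{proposition}

\begin{proof}
By mollification it is enough to consider smooth pairs. Fix $\eta>0$, take $h_0$ and $k$ from Lemma~\ref{lem:cube}, and put $A=\|h_0\|_\infty$. Let $m$ be a large integer.

A \emph{slab} is a box $S=Q\times I$, where $Q$ is an $(n-1)$-dimensional cube of some side $\ell$ and $I$ is an interval of length $\ell/m^2$. It is a single layer of cubes of side $\ell/m^2$. Put on each of them a rescaled copy of $h_0$, with equal weights, so as to obtain a function $h_S$ with $\|h_S\|_1=1$ and $\|h_S\|_\infty=A/|S|$.

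Next, divide each of those cubes into $k^n$ equal cubes $R$. Cut each $R$ into $m^2$ slabs, and keep one out of every $m$ consecutive ones. The slabs that we keep are the \emph{children} of $S$. They occupy a fraction $1/m$ of its volume.

Let $(\alpha,\beta)$ be a smooth admissible pair, and define
\begin{align*}
e(S)&=|\alpha_S|^2+|\beta_S|^2\in[0,2],\\
V(S)&=\Ave_{R\subset S}\big(|\alpha_R-\alpha_S|^2+|\beta_R-\beta_S|^2\big).
\end{align*}
Applying Lemma~\ref{lem:cube} on each cube of the layer, with $a=\alpha_S$ and $b=\beta_S$, we get
\begin{equation}\label{eq:slab}
\Big|\int h_S\langle\alpha\wedge\beta\rangle\Big|\le C\eta+CA\,V(S)^{1/2}.
\end{equation}

Write $\alpha=\alpha^h+dt_n\wedge\alpha^v$, with $\alpha^v$ horizontal. Since $\alpha$ is closed, $D_n\alpha^h$ is the exterior derivative of $\alpha^v$ in the first $n-1$ variables. If $Q$ is a cube of side $r$, it follows that the mean of $\alpha^h$ over $Q\times\{t_n\}$ is a $(C/r)$-Lipschitz function of $t_n$. Consequently, the average of $\alpha_{S'}$ over the children $S'$ contained in a given cube $R$ differs from $\alpha_R$ by at most $C/m$. The same holds for $\beta$. By convexity and the identity for the variance in a Euclidean space,
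\begin{equation}\label{eq:energy}
\Ave_{S'\text{ child of }S}e(S')\ \ge\ \Ave_{R\subset S}\big(|\alpha_R|^2+|\beta_R|^2\big)-\frac Cm\ =\ e(S)+V(S)-\frac Cm .
\end{equation}

Let $\mathscr S_1$ consist of one slab inside $(0,1)^n$, and let $\mathscr S_{j+1}$ be the set of all children of members of $\mathscr S_j$. Put
$$
h_j=\Ave_{S\in\mathscr S_j}h_S,\qquad h=\frac1m\sum_{j=1}^mh_j .
$$
Averaging (\ref{eq:energy}) over each generation and adding, we obtain
$$
\sum_{j\le m}\Ave_{S\in\mathscr S_j}V(S)\le C .
$$
So (\ref{eq:slab}) and Cauchy--Schwarz yield
$$
\Big|\int h\langle\alpha\wedge\beta\rangle\Big|\le C\eta+\frac{CA}{\sqrt m}.
$$

It remains to check that the generations do not cancel. The sets $U_j=\bigcup\mathscr S_j$ decrease, and $|U_{j+1}|=|U_j|/m$. The function $h_j$ is supported in $U_j$, has integral norm one and is bounded by $A/|U_j|$. On $U_j\setminus U_{j+1}$ all the later functions vanish. Hence
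$$
\int_{U_j\setminus U_{j+1}}|mh|\ \ge\ 1-\frac Am-\sum_{i<j}\frac A{m^{j-i}}\ \ge\ 1-\frac{3A}m .
$$
Thus $\|h\|_1\ge1/2$ when $m\ge6A$. Choose $\eta$ small, then $m$ large, and normalize $h$.
\end{proof}

\begin{theorem}\label{th:main}
For every $n\ge2$, the quotient $\Ext^n(\ell_2,\ell_2)/D^n$ has dimension at least the continuum. In particular, there is an $n$-extension of $\ell_2$ by $\ell_2$ which is not equivalent to any sequence spliced through a Hilbert space, nor to a sum of such sequences.
\end{theorem}

\begin{proof}
For each $j$ take the function given by Proposition~\ref{prop:test} with $\epsilon=1/j$. Its properties are preserved by translations and by dilations normalized in $L_1$. So we obtain pairwise disjoint cubes $Q_j\subset[1,\infty)^n$ with integer vertices, and functions $g_j$ supported in $Q_j$, such that
$$
\|g_j\|_1=1,\qquad\|\nabla g_j\|_1\le\frac1j,\qquad\Big|\int g_j\langle\alpha\wedge\beta\rangle\Big|\le\frac1j
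$$
for all admissible pairs on $Q_j$.

Suppose that $\omega_\varphi\in D^n$. Apply Lemma~\ref{lem:real}, the linearity of $\theta_L$ and Lemma~\ref{lem:splice}, with $L$ so large that $Q_j\subset(0,L)^n$. They show that $\varphi\,dt$ is the sum of a fixed number of products $\langle\alpha\wedge\beta\rangle$ and of a differential $d\gamma$, with bounds independent of $L$. Integrating against $g_j$ we obtain
\begin{equation}\label{eq:crit}
\omega_\varphi\in D^n\quad\Longrightarrow\quad\lim_{j\to\infty}\int\varphi g_j\,dt=0 .
\end{equation}

For $A\subset\N$, define $\varphi_A(\sigma)=\operatorname{sign}\int_\sigma g_j$ if the unit cube $\sigma$ is contained in $Q_j$ for some $j\in A$, and $\varphi_A(\sigma)=0$ otherwise. If $j\notin A$, then $\int\varphi_Ag_j=0$. If $j\in A$, Poincar\'e's inequality on the unit cubes gives
$$
\int\varphi_Ag_j\,dt=\sum_\sigma\Big|\int_\sigma g_j\Big|\ge1-\frac Cj .
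$$
Let $A$ run over a continuum of infinite subsets of $\N$ with finite pairwise intersections. No nontrivial linear combination of the functions $\varphi_A$ satisfies the conclusion of (\ref{eq:crit}). Hence the classes $\omega_{\varphi_A}$ are linearly independent modulo $D^n$.
\end{proof}

\section{Miscellaneous applications}\label{sec:appl}

\subsection{Grothendieck constants of the kernels}
We refer to \cite{djt} for summing operators.

\begin{cor}
For fixed $n\geq1$, the best constant $G$ such that $\pi_1(u)\le G\|u\|$ for all operators $u:K^n(\ell_2^N)\to\ell_2$ is of order $\log N$.
\end{cor}

\begin{proof}
Extending $u$ to $P_{n-1}(\ell_2^N)$ and applying Grothendieck's theorem gives $G\le K_G\,\kappa_n(\ell_2^N,\ell_2)$. Conversely, $u$ extends to any superspace with norm at most $\pi_2(u)\le\pi_1(u)$, so $\kappa_n(\ell_2^N,\ell_2)\le G$. Now use Theorem~\ref{th:size}.
\end{proof}

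\subsection{Bilinear forms}
It was observed in \cite{ext2} that some bounded bilinear form on $K^1(\ell_2)$ does not extend to $\ell_1$. The obstruction is at most logarithmic in the dimension.

\begin{cor}
Every bilinear form of norm one on $K^1(\ell_2^N)$ extends to $P_0(\ell_2^N)$ with norm at most $C\log N$.
\end{cor}

\begin{proof}
Let $X=\ell_2^N$, and regard the form as an operator $b:K^1\to(K^1)^*=P_0^*/X^*$. Lift $b\partial$ to a contraction $B:P_1\to P_0^*$. It maps $K^2$ into $X^*$, so $B|_{K^2}$ has an extension $U:P_1\to X^*$ of norm at most $C\log N$. Then $B-U$ vanishes on $K^2$ and induces a lifting $K^1\to P_0^*$ of $b$. This lifting extends to $P_0$ with the same norm, because $P_0^*$ is an $\ell_\infty$-space.
\end{proof}

\subsection{Operators that annihilate all extensions}
Let $s_k(T)$ be the singular numbers of an operator $T$ on $\ell_2$. The Macaev ideal is defined by the condition $\sum_ks_k(T)/k<\infty$. It contains all the Schatten classes.

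\begin{cor}
Let $n\ge1$. If $T$ belongs to the Macaev ideal, then the pull-back by $T$ of every element of $\Ext^n(\ell_2,\ell_2)$ is zero. Conversely, if all these pull-backs are zero, then $s_k(T)=O(1/\log k)$.
\end{cor}

\begin{proof}
Write $t_j=s_{2^j}(T)$, so that the hypothesis reads $\sum_j t_j<\infty$. Let $T_j$ be obtained from the Schmidt expansion of $T$ by replacing each $s_k$ with $(\min(s_k,t_j)-t_{j+1})_+$. Then $T=\sum_{j\geq0}T_j$, the rank of $T_j$ is less than $2^{j+1}$, and $\|T_j\|\le t_j-t_{j+1}$. The chain map $\sum_j(T_j)_*$ lifts $T$. Let $u:K^n(\ell_2)\to\ell_2$ be a contraction. Factoring $T_j$ through $\ell_2^{2^{j+1}}$, we see from Theorem~\ref{th:size} that $u(T_j)_*$ has an extension of norm at most $C(j+1)(t_j-t_{j+1})$. These bounds add up to $C\sum_jt_j$, so the pull-back is zero.

Conversely, suppose that $uT_*$ extends for every $u$. By the closed graph theorem it does so with norm at most $M\|u\|$, for some $M$. Choose contractions $A:\ell_2^N\to\ell_2$ and $B:\ell_2\to\ell_2^N$ such that $BTA=\frac12s_N(T)I$. For every $u:K^n(\ell_2^N)\to\ell_2$, the operator $\frac12s_N(T)u=uB_*T_*A_*$ extends with norm at most $M\|u\|$. Therefore $s_N(T)\,\kappa_n(\ell_2^N,\ell_2)\le2M$, and Theorem~\ref{th:size} applies.
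\end{proof}

We do not know whether every element of $\Ext^n(\ell_2,\ell_2)$ can be represented by a sequence of superreflexive spaces. By Theorem~\ref{th:main}, the intermediate kernels cannot always be taken Hilbertian.

\end{document}
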